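# The Optimal Price of Anarchy of Distributed Signaling

Claude

*Autonomous unpublished manuscript*

## Abstract

In a distributed signaling game, $m$ mediators hold partial information about an item that is sold to $k$ bidders in a second price auction. Each mediator chooses how much of his information to broadcast. Feldman, Tennenholtz and Weinstein introduced these games and asked whether an auctioneer who does not know what the mediators know can pay them so that selfish behavior yields high revenue. Their Shapley mechanism has price of anarchy $\Theta(k)$ already for two mediators, which is no better than ignoring the mediators.

We determine the best price of anarchy over all payment rules, up to constant factors. If the rule may be drawn at random and then announced, the answer is **constant for every fixed number of mediators**, and $\Theta(\log k)$ when their number is unrestricted. For deterministic rules the answer is $\Theta(\sqrt k)$ with two mediators and $\Theta(k)$ with three or more. We also find the trade-off between the price of anarchy of a deterministic rule and the revenue it may lose compared with using no mediators. The lower bounds assume no axioms and no complexity conjectures.

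## 1 Introduction

Much of what is known about an ad impression is held by third parties. Their data can raise the seller's revenue by identifying segments in which two advertisers compete. It can also destroy revenue by identifying segments in which only one advertiser is interested. Feldman, Tennenholtz and Weinstein [FTW20] modeled this situation and posed two problems. The computational problem is to choose the signals when the auctioneer controls the mediators. The strategic problem is to design payments when he neither controls them nor knows what information they hold. This paper is about the strategic problem.

To see the difficulty, suppose that the data of either of two mediators would break up the competition between two large advertisers, while the two data sets together would create many profitable niches. A mediator who is the only informed one should be paid to keep quiet. But a quiet mediator looks exactly like an uninformed one. Silence is then an equilibrium also when both are informed, and the niches are never found. The auctioneer cannot simply ask to see everything first, because whatever he sees, the bidders see too.

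The solution proposed in [FTW20] divides the surplus by the Shapley value. It has pure equilibria and never lowers the revenue, but even its best equilibrium can lose a factor linear in the number of bidders. A uniqueness theorem in the same paper shows that this loss is unavoidable for rules satisfying certain axioms, additivity among them. This leaves open what payments can achieve in general.

### 1.1 Model

We use the model of [FTW20]. There are items $I=[n]$ with a prior $\mu$, bidders $[k]$ with public values $v_{ij}$, and mediators $[m]$. We call these data a *market*. Only the *weights* $w_{ij}=\mu(j)v_{ij}$ matter, and every nonnegative weight matrix comes from some market. Let $w_i(S)=\sum_{j\in S}w_{ij}$, and let $r(S)$ be the second largest of $w_1(S),\dots,w_k(S)$. If the bidders learn which part of a partition $\mathcal Q$ contains the item, the expected revenue is
$$R(\mathcal Q)=\sum_{S\in\mathcal Q}r(S).$$

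Mediator $t$ has a partition $\mathcal P_t$ of $I$, and $P=(\mathcal P_1,\dots,\mathcal P_m)$ is the *instance*. He reports any coarsening $\mathcal Q_t\preceq\mathcal P_t$, and is *silent* if he reports $\{I\}$. A profile $Q=(\mathcal Q_1,\dots,\mathcal Q_m)$ induces the common refinement $\times_t\mathcal Q_t$, whose parts we call *cells* and whose revenue we denote by $R(Q)$. Put
$$\mathrm{OPT}(P)=\max_{Q\preceq P}R(Q),\qquad R_0=r(I),\qquad d=\min\{n,k-1\}.$$
We assume $R_0>0$, since otherwise every revenue is zero.

A *deterministic mechanism* $\Pi$ pays mediator $t$ an amount $\Pi_t(Q)$. It may depend arbitrarily on the market but, as in [FTW20], it has no access to $P$. Equilibrium always means pure Nash equilibrium. Let $\mathrm{val}(\Pi,P)$ be the lowest revenue of an equilibrium of the instance $P$, or $0$ if there is none.

A *randomized mechanism* draws $\Pi$ from a distribution and announces it before the mediators report. Its *price of anarchy* is
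$$\max_P\ \frac{\mathrm{OPT}(P)}{\mathbb E[\mathrm{val}(\Pi,P)]}.$$
Thus the worst equilibrium is selected after the coin is tossed. Randomness that is hidden from the mediators, such as the random order in the Shapley value, only defines a deterministic mechanism through its expected payments.

### 1.2 Our Results

The table gives the price of anarchy as a function of $k$, with $n$ unrestricted. For one mediator, paying in proportion to the revenue is optimal.

| | $m=2$ | fixed $m\ge3$ | unrestricted $m$ |
|---|---|---|---|
| Shapley mechanism [FTW20] | $\Theta(k)$ | $\Theta(k)$ | $\Theta(k)$ |
| Best deterministic mechanism | $\Theta(\sqrt k)$ | $\Theta(k)$ | $\Theta(k)$ |
| Best randomized mechanism | $\Theta(1)$ | $\Theta(1)$ | $\Theta(\log k)$ |

Our main positive result is that a public coin removes almost all of the loss.

**Theorem 1.1.** *Every market has a randomized mechanism with price of anarchy at most*
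$$\min\{\,1+\ln d,\ \ 4+12m\ln(16m)\,\}.$$

The logarithm cannot be avoided when there are many mediators.

**Theorem 1.2.** *For every sufficiently large $\ell$ there is a market with $k=\ell2^\ell$ bidders in which every randomized mechanism has price of anarchy at least $\ell/289$.*

Next, let $\rho(n,k,m)$ be the best price of anarchy that deterministic mechanisms can guarantee in all markets with $m$ mediators, at most $n$ items and at most $k$ bidders.

**Theorem 1.3.** *Let $n\ge k^{10}$. Then $\rho(n,k,2)=\Theta(\sqrt k)$, and for every fixed $m\ge3$,*
$$\rho(n,k,m)=\Theta\big(\min\{k,\ \sqrt k+\log n\}\big).$$

Call a deterministic mechanism *$\lambda$-safe* if $\mathrm{val}(\Pi,P)\ge R_0/\lambda$ for every $P$. The Shapley mechanism is $1$-safe. The case $\lambda=1$ of the next theorem shows that this property alone forces its linear loss.

**Theorem 1.4.** *Let $n\ge k^{10}$ and $1\le\lambda\le\sqrt k$. With two mediators, the best price of anarchy that $\lambda$-safe deterministic mechanisms can guarantee is $\Theta(k/\lambda)$. The lower bound holds for every $m\ge2$.*

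The mechanisms behind these upper bounds pay every mediator the same integer-valued function, whose range has size $\mathrm{poly}(n,m)$. So they define exact potential games [MS96], equilibria exist, and every sequence of improving moves ends after polynomially many steps. Shifting and scaling makes the payments nonnegative and arbitrarily small. The distributions in Theorem 1.1 treat the mediators symmetrically.

These payments are defined by exhaustive search. For unrestricted $m$ some computational cost is necessary: by the hardness result of [FTW20], equilibria within a logarithmic factor of the optimum cannot be found in polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Proposition 3.6 gives polynomial-time payments with price of anarchy $O(m\log n)$.

### 1.3 Additional Related Work

Centralized signaling in second price auctions was studied by Ghosh et al. [GNS07], whose pairing argument we use in Lemma 2.1(c), and by Emek et al. [EFG+14]. Jia, Wang and Xu [JWX26] study persuasion through separate sources that have no incentive constraints. To our knowledge, the bounds of [FTW20] were the only ones known for the strategic problem.

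Our mediators can hide information but cannot invent it, as in implementation with evidence [BL12, KT12]. In that literature a planner chooses the outcome after seeing the evidence. Here the disclosed evidence is itself the outcome, and there are no other messages. Anagnostides et al. [ABL+26] design payment rules that are oblivious to private costs, and also find that randomization helps.

We borrow several techniques. The distribution of our random target is the classical one from online search [EFKT01]. Estimating a revenue target from a random sample comes from competitive auctions [GHK+06]. Our lower bounds treat an equilibrium as a nondeterministic certificate, following Roughgarden [Rou14]. They use the blowing-up property of product measures [Mar86] and Braverman's theorem on limited independence [Bra10].

## 2 Preliminaries

Logarithms written $\log$ have base $2$. Number the bidders so that bidder 1 has the largest total weight. Define
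$$W(\mathcal Q)=\sum_{S\in\mathcal Q}\max_{i\ge2}w_i(S),$$
and let $U$ be the value of $W$ on the partition into singletons. Refining a partition cannot decrease $W$, and $W(\{I\})=R_0$. We apply $W$ to profiles through their common refinements.

**Lemma 2.1.** *For all partitions $\mathcal Q$ and $\mathcal P$:*

*(a) $R(\mathcal Q)\le W(\mathcal Q)\le U\le W(\mathcal Q)+(d-1)R(\mathcal Q)$. In particular, $R_0\le\mathrm{OPT}(P)\le U\le dR_0$.*

*(b) $W(\mathcal Q\times\mathcal P)\le W(\mathcal Q)+\lceil\log n\rceil\max_{\mathcal P'\preceq\mathcal P}R(\mathcal Q\times\mathcal P')$.*

*(c) $W(\mathcal P)\le3\max_{\mathcal P'\preceq\mathcal P}R(\mathcal P')$.*

*Proof.* (a) One of the top two bidders on a set is not bidder 1, so $R\le W$. For each item choose a bidder $i\ge2$ of largest weight, and let $D$ be the set of chosen bidders. Then $|D|\le d$ and $U\le\sum_{S\in\mathcal Q}\sum_{i\in D}w_i(S)$. In each inner sum, one term is at most $\max_{i\ge2}w_i(S)$ and the others are at most $r(S)$. Taking $\mathcal Q=\{I\}$ gives $U\le dR_0$.

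(b) Split a set $S$ into $S_0$ and $S_1$, and let $a,b\ge2$ be the maximizing bidders on these sets. If $a=b$, the contribution to $W$ does not grow. Otherwise
$$w_a(S_0)+w_b(S_1)\le w_a(S)+w_b(S)\le\max_{i\ge2}w_i(S)+r(S).$$
Hence revealing one more bit raises $W$ by at most the current revenue. Now name the parts of $\mathcal P$ by strings of $\lceil\log n\rceil$ bits and reveal these bits one at a time.

(c) Group the parts of $\mathcal P$ by their maximizing bidder $i\ge2$. Let $g_1\ge g_2\ge\cdots$ be the weights these bidders have on their own groups. Then $\sum_a g_a=W(\mathcal P)$ and $g_1\le R_0$. Merging the first group with the second, the third with the fourth, and so on, earns at least $g_2+g_4+\cdots\ge(W(\mathcal P)-R_0)/2$. Silence earns $R_0$. ∎

The lower bounds use the following standard facts. A missing largest or second largest value counts as $0$.

* **(F1)** For any set $D$ of bidders, $r(S)$ is at most $\max_{i\in D}w_i(S)$ plus the second largest $w_i(S)$ with $i\notin D$.
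* **(F2)** If an item is valued by only one bidder, then adding it, deleting it, or moving it to another cell changes the revenue by at most its weight.
* **(F3)** If the $X_i$ have a common mean $x$, then $\mathbb E\max_iX_i\le x+(\sum_i\operatorname{Var}X_i)^{1/2}$.
* **(F4)** (McDiarmid [McD89].) Let $f$ be a function of independent variables, such that changing the $j$th variable changes $f$ by at most $c_j$. Then each of the events $f\ge\mathbb Ef+x$ and $f\le\mathbb Ef-x$ has probability at most $\exp(-2x^2/\sum_jc_j^2)$.

## 3 Randomized Mechanisms

Subsections 3.1 and 3.2 prove the two bounds of Theorem 1.1. Subsection 3.3 proves Theorem 1.2.

### 3.1 The Target Mechanism

The basic idea is to announce a revenue target. Mediators are rewarded for revealing more until their reports show a way to reach the target. After that they are rewarded for withdrawing information.

For a target $\tau$, let $\delta(Q)$ be the least number of coordinates in which $Q$ differs from a profile $T\preceq Q$ with $R(T)\ge\tau$. Put $\delta(Q)=\infty$ if there is no such $T$. Given an integer-valued tie-breaker $\psi\le mn$, the *target mechanism* pays every mediator
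$$\Phi(Q)=\begin{cases}m(n+1)+1-\delta(Q)&\text{if }\delta(Q)<\infty,\\ \psi(Q)&\text{otherwise.}\end{cases}$$

**Lemma 3.1.** *At an equilibrium $Q$, either $R(Q)\ge\tau$, or $\delta(Q)=\infty$ and every unilateral deviation $Q'$ satisfies $\delta(Q')=\infty$ and $\psi(Q')\le\psi(Q)$. In particular, if $\psi(Q)=\sum_t|\mathcal Q_t|$ and $\tau\le\mathrm{OPT}(P)$, then every equilibrium has revenue at least $\tau$.*

*Proof.* Suppose $0<\delta(Q)<\infty$, and let $T$ attain the minimum. A mediator with $\mathcal T_t\ne\mathcal Q_t$ can switch to $\mathcal T_t$. This lowers $\delta$ and raises his payment, so $Q$ is not an equilibrium. The first assertion follows, since the first branch of $\Phi$ always exceeds the second.

For $\psi=\sum_t|\mathcal Q_t|$, the second alternative forces $Q=P$. But $\delta(P)<\infty$ when $\tau\le\mathrm{OPT}(P)$. ∎

For $\Gamma\ge1$, let $\xi_\Gamma$ be the random variable with mass $1/(1+\ln\Gamma)$ at $1$ and density $1/((1+\ln\Gamma)x)$ on $(1,\Gamma]$. It satisfies
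$$\mathbb E\big[\xi_\Gamma\cdot\mathbf 1\{\xi_\Gamma\le y\}\big]=\frac{y}{1+\ln\Gamma}\qquad(1\le y\le\Gamma).\tag{1}$$
Take $\tau=\xi_dR_0$ and $\psi=\sum_t|\mathcal Q_t|$. By Lemma 2.1(a), $\mathrm{OPT}(P)/R_0\in[1,d]$. Lemma 3.1 and (1) then give expected revenue at least $\mathrm{OPT}(P)/(1+\ln d)$. This is the first bound of Theorem 1.1.

### 3.2 A Constant Price of Anarchy for Few Mediators

The logarithm above is the cost of guessing $\mathrm{OPT}(P)$. We now have each mediator disclose a small random sample of his parts. The samples give an estimate of the optimum whose accuracy depends only on $m$. The unsampled parts are used to earn the revenue.

Let $p=1/(16m)$ and $\Gamma=p^{-3m}$. The mechanism draws $\xi=\xi_\Gamma$ and sets $Z_1,\dots,Z_m\subseteq I$, where each $Z_t$ contains each item with probability $p$. All these choices are independent. A part of a report of mediator $t$ is *marked* if its least item belongs to $Z_t$. Thus the parts of $\mathcal P_t$ are marked independently with probability $p$.

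A report $\mathcal Q_t\preceq\mathcal P_t$ is *faithful* if it has exactly the same marked parts as $\mathcal P_t$. The mechanism cannot check faithfulness, but it can reward it through the score
$$a_t(\mathcal Q_t)=(n+1)\cdot\#\{\text{marked parts}\}-\#\{\text{items in marked parts}\}.$$

**Observation 3.2.** *The coarsenings of $\mathcal P_t$ that maximize $a_t$ are exactly the faithful ones.*

*Proof.* Each marked part of $\mathcal Q_t$ contains a marked part of $\mathcal P_t$, namely the one holding its least item. So $\mathcal Q_t$ has at most as many marked parts as $\mathcal P_t$. If it has fewer, its score is lower. If it has equally many, they cover at least as many items, with equality only when $\mathcal Q_t$ is faithful. ∎

Let $\widehat Q$ be obtained from $Q$ by merging all unmarked parts of each report into one part, and set
$$\tau(Q)=\tfrac12\,\xi\cdot\mathrm{OPT}(\widehat Q).$$
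Define $\delta^*(Q)$ like $\delta(Q)$ with the target $\tau(Q)$, but allow only profiles $T\preceq Q$ in which every mediator has the same marked parts as in $Q$. Define $\Phi^*$ like $\Phi$, using $\delta^*$ and $\psi=\sum_t|\mathcal Q_t|$. The *sampling mechanism* pays every mediator
$$\big(m(n+1)+1\big)\sum_ta_t(\mathcal Q_t)+\Phi^*(Q).$$

**Lemma 3.3.** *If some faithful profile has revenue at least $\tau(P)$, then so does every equilibrium.*

*Proof.* We have $1\le\Phi^*\le m(n+1)+1$. By Observation 3.2, an unfaithful mediator therefore gains by reporting $\mathcal P_t$. So every equilibrium $Q$ is faithful.

All faithful profiles have the same scores and the same target $\tau(P)$. If $0<\delta^*(Q)<\infty$, a mediator gains by switching to his report in a nearest admissible $T$, which is faithful. If $\delta^*(Q)=\infty$, then $Q\ne P$, because $\delta^*(P)<\infty$ by assumption. A mediator with $\mathcal Q_t\ne\mathcal P_t$ then gains by reporting $\mathcal P_t$. Hence $\delta^*(Q)=0$. ∎

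It remains to show that sampling is both cheap and informative. Let $S$ be a set with $r(S)>0$ and top two bidders $a,b$. For $A\subseteq I$ put $f_a=w_a(S\cap A)/w_a(S)$, and define $f_b$ likewise. Then
$$r(S)\ \ge\ r(S\cap A)\ \ge\ r(S)f_af_b\ \ge\ r(S)\big(1-(1-f_a)-(1-f_b)\big).\tag{2}$$

**Lemma 3.4.** *With probability at least $3/4$, some faithful profile earns at least $\mathrm{OPT}(P)/2$.*

*Proof.* Fix an optimal profile $Q^*$. Let $Y_t$ be the union of the unmarked parts of $\mathcal P_t$, and let $Y=\bigcap_tY_t$. Let mediator $t$ report his marked parts together with the nonempty sets $C\cap Y_t$ for $C\in\mathcal Q_t^*$. A union of unmarked parts is unmarked, so this profile is faithful.

Its cells include the nonempty sets $S\cap Y$, where $S$ ranges over the cells of $Q^*$. Every item lies outside $Y$ with probability at most $mp$. By (2), the nonnegative loss $\sum_S(r(S)-r(S\cap Y))$ has expectation at most $2mp\,\mathrm{OPT}(P)=\mathrm{OPT}(P)/8$. Markov's inequality completes the proof. ∎

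**Lemma 3.5.** *With probability at least $3/4$, $\ \mathrm{OPT}(P)/\Gamma\le\mathrm{OPT}(\widehat P)\le\mathrm{OPT}(P)$.*

*Proof.* The upper bound always holds. For the lower bound, replace $\mathcal P_t$ by $\widehat{\mathcal P}_t$ for $t=1,\dots,m$ in turn. It suffices to show that, conditioned on the previous steps, step $t$ keeps a $p^3$ fraction of the optimum with probability at least $1-1/(4m)$.

Let $Q^*$ be optimal before step $t$, with revenue $V>0$. For $C\in\mathcal Q_t^*$, let $V_C$ be the revenue of the cells inside $C$.

Suppose some $V_C\ge p^3V$, and let mediator $t$ be silent. The cells inside $C$ are contained in distinct cells of the new profile. So that profile earns at least $p^3V$.

Otherwise every $V_C<p^3V$. Let $A$ be the union of the marked parts of $\mathcal P_t$. Let mediator $t$ report the nonempty sets among $I\setminus A$ and $C\cap A$ for $C\in\mathcal Q_t^*$. This report coarsens $\widehat{\mathcal P}_t$. The revenue is at least $X=\sum_CX_C$, where $X_C=\sum_{S\subseteq C}r(S\cap A)$ and $S$ ranges over cells of $Q^*$.

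The variables $X_C$ are independent and lie in $[0,p^3V]$. Any two items both belong to $A$ with probability at least $p^2$, so (2) gives $\mathbb EX\ge p^2V$. Also $\operatorname{Var}X\le p^3V\,\mathbb EX$. By Chebyshev's inequality,
$$\Pr[X<\mathbb EX/2]\le\frac{4p^3V}{\mathbb EX}\le4p=\frac1{4m}.$$
Finally, $\mathbb EX/2\ge p^3V$. ∎

*Proof of Theorem 1.1.* The first bound was proved in Subsection 3.1. For the second, with probability at least $1/2$ the sets $Z_t$ satisfy both Lemma 3.4 and Lemma 3.5. Fix such sets and put $y=\mathrm{OPT}(P)/\mathrm{OPT}(\widehat P)\in[1,\Gamma]$.

Whenever $\xi\le y$ we have $\tau(P)\le\mathrm{OPT}(P)/2$, so every equilibrium earns at least $\tau(P)$ by Lemma 3.3. By (1), the expectation over $\xi$ is at least $\mathrm{OPT}(P)/(2(1+\ln\Gamma))$. The price of anarchy is therefore at most $4(1+\ln\Gamma)=4+12m\ln(16m)$. ∎

We also record an alternative with efficiently computable payments.

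**Proposition 3.6.** *There is a randomized mechanism with polynomial-time payments and price of anarchy at most $m(1+\lceil\log n\rceil)$, even with respect to mixed equilibria.*

*Proof.* Draw $t\in[m]$ uniformly. Pay $|\mathcal Q_u|$ to each $u<t$, pay $n-|\mathcal Q_u|$ to each $u>t$, and pay $R(Q)$ to $t$. Full disclosure is strictly dominant for $u<t$, and silence is strictly dominant for $u>t$. So every equilibrium earns
$$M_t=\max_{\mathcal Q_t\preceq\mathcal P_t}R(\mathcal P_1\times\dots\times\mathcal P_{t-1}\times\mathcal Q_t).$$
By Lemma 2.1, $\mathrm{OPT}(P)\le W(P)\le R_0+\lceil\log n\rceil\sum_tM_t$. Moreover $R_0\le M_1$. ∎

### 3.3 The Logarithmic Loss Is Necessary

We now prove Theorem 1.2. The market has $\ell$ classes of items, and class $j$ is worth about $2^j$. Every mediator knows a single bit. A class earns revenue only if the number of speakers is right for it: too few leave its bidders mixed together, and too many separate them completely.

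In an instance of *level* $j$, the mediators' bits carry too little information to exploit the classes above $j$. The existence of an equilibrium with few speakers is decided by a small circuit, and such a circuit cannot tell the high levels apart. A mechanism that does well at one level therefore gets stuck there at all higher levels.

We use the following theorem.

**Theorem (Braverman [Bra10]).** *There is an integer $c_0\ge1$ with the following property. Consider a Boolean circuit of depth $3$ and size $s$, and let $0<\varepsilon<1/2$. If every $(\log(s/\varepsilon))^{c_0}$ input bits are jointly uniform, then the acceptance probability is within $\varepsilon$ of its value on uniform inputs.*

**The mediators.** Put $K=2^\ell$, and let $b$ be a multiple of $16$ that is sufficiently large in terms of $\ell$. Set
$$m=2^{b/16},\qquad s_1=b,\qquad s_{j+1}=s_j^{3c_0+1},\qquad u_j=4s_j.$$
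Since $s_\ell$ is a fixed power of $b$, we have $u_\ell\le m$.

For each class $j\in[\ell]$, mediator $t$ has a fixed vector $g_{t,j}\in\mathbb F_2^{s_j}$ and an *input* $z_{t,j}\in\mathbb F_2^b$. An item of class $j$ is a triple $(j,c,y)$ with color $c\in[K]$ and $y=(y',y'')\in\mathbb F_2^b\times\mathbb F_2^{s_j}$. Mediator $t$ knows the bit
$$\langle z_{t,j},y'\rangle+\langle g_{t,j},y''\rangle.$$
So the inputs $z$ determine an instance. Every profile of this instance has the form $Q(S,z)$, in which the mediators in $S$ announce their bits and the rest are silent.

Let $h_j(S,z)$ be the dimension of the space of vectors $y$ on which all class-$j$ bits of $S$ vanish. Class $j$ is *blurred* if $h_j\ge b$, *shattered* if $h_j<b/4$, and *active* otherwise. Call $z$ *$j$-generic* if, for each $i\le j$, every set of at least $u_i$ mediators shatters class $i$.

**Claim 3.7.** *The vectors $g_{t,j}$ can be chosen so that:*

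*(i) for each $j$, any $s_j/b$ of the vectors $g_{1,j},\dots,g_{m,j}$ are linearly independent;*

*(ii) a uniformly random $z$ is $\ell$-generic with probability at least $1-1/\ell$.*

*Proof.* Choose the vectors uniformly at random. Property (i) fails for a given $j$ with probability at most $m^{s_j/b}2^{-s_j}=2^{-15s_j/16}$.

For (ii), there are at most $2^{s_jb/2}$ subspaces of dimension $b/4$ in $\mathbb F_2^{b+s_j}$, and at most $m^{u_j}=2^{s_jb/4}$ sets of $u_j$ mediators. For uniform $g$ and $z$, a given set annihilates a given subspace with probability $2^{-s_jb}$. Hence genericity fails with probability at most $\ell2^{-b^2/4}$. By Markov's inequality, some choice of $g$ has both properties. ∎

**The market.** There is one bidder $(j,c)$ for each class and color, so $k=\ell K$. Keep each triple $(j,c,y)$ as an item independently with probability $\theta=2^{-b/2}$. It is valued only by bidder $(j,c)$, with weight
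$$\omega_j=\frac{2^j}{K\theta2^{b+s_j}}.$$
The expected total weight of class $j$ is $2^j$.

**Claim 3.8.** *The items can be chosen so that, for all $S$ and $z$,*
$$R(Q(S,z))\le6+\sum_{j\text{ active}}2^j,$$
*and every $j$-generic $z$ has optimum at least $2^j/16$.*

*Proof.* Fix $S$ and $z$, and take expectations over the choice of items. The triples of class $j$ meet $2^{b+s_j-h_j}$ cells. In each of them, the weight of bidder $(j,c)$ is $\omega_j\cdot\mathrm{Bin}(2^{h_j},\theta)$, independently across bidders. We apply (F1) with $D$ the bidders of the classes that are not shattered.

* If class $j$ is blurred, the binomial has mean $\eta\ge2^{b/2}\ge K$. By (F3), the largest weight of the class in a cell has expectation at most $2\omega_j\eta$. Summing over cells gives $2\cdot2^j/K$. All blurred classes together contribute at most $4$.
* An active class $j$ contributes at most its total weight, whose expectation is $2^j$.
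* A bidder of a shattered class has an item in a given cell with probability at most $2^{-b/4}$. The second largest weight among these bidders is at most the total weight of those who share the cell with another one. In expectation this sums to at most $2^{\ell+1}k2^{-b/4}\le1$.

So the expected revenue is at most $5+\sum_{j\text{ active}}2^j$.

Next suppose $h_j=b/2-\ell$. In each cell met by class $j$, each color appears independently with a probability between $1-e^{-1/K}$ and $1/K$. The probability that at least two colors appear tends to $1-2/e$ as $\ell$ grows, so it exceeds $1/8$. The expected revenue is then at least $\omega_j2^{b+s_j-h_j}/8=2^j/8$.

The squared weights of all triples sum to $\sum_j4^j/(K2^{s_j})\le2^{\ell+1-b}$. By (F2) and (F4), the revenue of $Q(S,z)$ deviates from its mean by more than $1/16$ with probability at most $2\exp(-2^{b-\ell-8})$. There are $2^{m(1+\ell b)}$ pairs $(S,z)$, and $m=2^{b/16}$. So for some choice of items no pair has such a deviation. Fix this choice.

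If $z$ is $j$-generic, then $h_j([m],z)<b/4$. We have $h_j(\emptyset,z)=b+s_j$, and adding a speaker lowers $h_j$ by at most one. Hence some $S$ has $h_j(S,z)=b/2-\ell$, and it earns at least $2^j/8-1/16\ge2^j/16$. ∎

**The levels.** Define a distribution $\mathcal D_j$ on inputs. For $i\le j$, the vectors $z_{t,i}$ are uniform and independent. For each $i>j$, draw an independent uniform $b\times s_i$ matrix $\Lambda_i$ over $\mathbb F_2$ and put $z_{t,i}=\Lambda_ig_{t,i}$ for all $t$. This distribution has three properties.

1. Every class $i>j$ is blurred for every $S$, because all its bits vanish on the vectors $(y',\Lambda_i^{\mathsf T}y')$.
2. The input is $j$-generic with probability at least $1-1/\ell$, by Claim 3.7(ii).
3. For $j<\ell$, any $s_{j+1}/b$ input bits are jointly uniform, by Claim 3.7(i). The distribution $\mathcal D_\ell$ is uniform.

Fix a deterministic mechanism. Let $\mathcal E_i$ be the event that $Q(S,z)$ is an equilibrium of the instance $z$ for some $S$ with $|S|<u_i$, and let $\mathcal E_0$ be empty. These events increase with $i$. Let $q_i$ be the probability of $\mathcal E_i$ for uniform $z$.

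**Lemma 3.9.** *If $i\le j$, then $|\Pr_{\mathcal D_j}[\mathcal E_i]-q_i|\le1/\ell$.*

*Proof.* Fix $S$ and the inputs of the mediators in $S$. This fixes the profile. Whether a speaker gains by falling silent is then determined. Whether a mediator $t\notin S$ gains by speaking depends only on his own $\ell b$ input bits.

Thus $\mathcal E_i$ is an OR of at most $(m2^{\ell b})^{u_i}$ terms, each an AND of one condition on each mediator's input. Each condition is a CNF with at most $2^{\ell b}$ clauses. This is a circuit of depth $3$ whose size $s$ satisfies $\log(s\ell)=O(\ell bs_i)\le s_i^3$. Since $s_{j+1}/b\ge s_i^{3c_0}$, Braverman's theorem applies with $\varepsilon=1/\ell$. ∎

*Proof of Theorem 1.2.* Let $z$ be a $j$-generic input in the support of $\mathcal D_j$.

Suppose $\mathcal E_j$ holds, and let $i\le j$ be the least index for which $\mathcal E_i$ holds. Some equilibrium has fewer than $u_i$ speakers. Every class $i'>i$ is blurred there, since $h_{i'}\ge b+s_{i'}-u_i\ge b$. By Claim 3.8, $\mathrm{val}\le6+2^{i+1}$.

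Suppose instead that $\mathcal E_j$ fails. Then every equilibrium shatters the classes up to $j$ and blurs the others, so $\mathrm{val}\le6$.

The ratio $\mathrm{val}/\mathrm{OPT}$ never exceeds $1$. Hence Claim 3.8 and Lemma 3.9 give
$$\mathbb E_{\mathcal D_j}\Big[\frac{\mathrm{val}}{\mathrm{OPT}}\Big]\le\frac1\ell+\frac{16}{2^j}\Big(6+\sum_{i\le j}2^{i+1}\big(q_i-q_{i-1}+\tfrac2\ell\big)\Big).$$
The sum of these bounds over $j\in[\ell]$ is at most
$$1+96+64\sum_i\big(q_i-q_{i-1}+\tfrac2\ell\big)\le289.$$
The distributions $\mathcal D_j$ do not depend on the mechanism, so we may average over the coin of a randomized mechanism. Some fixed instance then has $\mathbb E[\mathrm{val}]\le(289/\ell)\,\mathrm{OPT}$. ∎

## 4 Deterministic Mechanisms

This section proves Theorems 1.3 and 1.4. Subsection 4.1 gives the upper bounds. Subsection 4.2 proves a lemma about the information that an equilibrium can conceal, and Subsections 4.3 and 4.4 apply it to two and three mediators.

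### 4.1 A Fixed Target

A deterministic mechanism must commit to one target. We choose it so that failing to reach it is also acceptable. In that case the mediators cannot separate the bidders well, and enough competition survives.

**Lemma 4.1.** *Let $m\ge2$, $\lambda\ge1$ and $\gamma=3+(m-2)\lceil\log n\rceil$. There is a $\lambda$-safe deterministic mechanism with price of anarchy at most $\max\{\lambda,\ d/\lambda+\gamma\}$.*

*Proof.* Put $\alpha=d/\lambda+\gamma$. Use the target mechanism with
$$\tau=\max\{U/\alpha,\ R_0\},\qquad\psi(Q)=\sum_{t<m}|\mathcal Q_t|-|\mathcal Q_m|.$$
An equilibrium that reaches the target earns at least $R_0$ and at least $U/\alpha\ge\mathrm{OPT}(P)/\alpha$.

By Lemma 3.1, any other equilibrium is $Q=(\mathcal P_1,\dots,\mathcal P_{m-1},\{I\})$. The deviation of mediator $m$ to $\mathcal P_m$ must also leave $\delta$ infinite, so $\mathrm{OPT}(P)<\tau$. In particular $\tau=U/\alpha$. Apply Lemma 2.1(c) to mediator 1 and Lemma 2.1(b) to mediators $2,\dots,m-1$. This gives $W(Q)\le\gamma\,\mathrm{OPT}(P)\le\gamma\tau$. By Lemma 2.1(a),
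$$d\cdot R(Q)\ge U-W(Q)\ge(\alpha-\gamma)\tau=d\tau/\lambda.$$
Hence $R(Q)\ge\mathrm{OPT}(P)/\lambda\ge R_0/\lambda$. ∎

### 4.2 What an Equilibrium Can Conceal

Payments depend only on reports, which gives the following rectangle property.

**Observation 4.2.** *If $Q$ is an equilibrium of each of the instances $P^1,\dots,P^m$, then it is an equilibrium of the instance in which mediator $t$ has his partition from $P^t$.*

We give the mediators independent random information. If two of them both merge many parts, we show that the same equilibrium also occurs in an instance where their hidden information is jointly very valuable.

Let $m\in\{2,3\}$ and $N\ge K\ge2$. A *labeled market* has $2K$ *regular* bidders, two of each color in $\mathbb Z_K$. Each regular bidder values only his own items and has total weight $1$. Nobody else values these items. We call them *free*, write $w_j$ for the weight of a free item $j$, and put $\sigma^2=\sum_{j\text{ free}}w_j^2$. There may be additional bidders and additional, *pinned*, items.

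A *labeling* $L$ gives each item $j$ a label $L_t(j)\in[N]$ for each mediator $t$. Pinned items have fixed labels. In a *random* labeling, all labels of free items are independent and uniform. The instance $P(L)$ gives mediator $t$ the partition into level sets of $L_t$.

A *pattern* $\pi$ consists of maps $\pi_t:[N]\to[N]$. It defines the profile $Q(\pi,L)$ of level sets of $\pi_t\circ L_t$. Every profile of $P(L)$ has this form. Let $\overline R(\pi)$ be the expected revenue of $Q(\pi,L)$ for a random $L$.

A label is *deep* for $t$ if its fiber under $\pi_t$ contains at least $K$ labels. Let $\beta_t$ be the fraction of labels that are deep for $t$, and put $\beta=\max_{t\ne u}\beta_t\beta_u$.

**Lemma 4.3.** *Suppose $\varepsilon:=2\sigma\sqrt{N\ln N}\le K^{-2}$. For every deterministic mechanism under which all instances have equilibria, there are a pattern $\pi$, an instance $P'$ and an equilibrium $Q$ of $P'$ such that*
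$$R(Q)\le\overline R(\pi)+K^{-2}\qquad\text{and}\qquad\mathrm{OPT}(P')\ge\max\{R_0,\ K\beta/12\}.$$

*Proof.* **Step 1: many instances share an equilibrium.** Call $L$ *typical* if the following hold for every pattern $\pi$:

* $R(Q(\pi,L))\le\overline R(\pi)+\varepsilon$.
* For all $t\ne u$, each regular bidder has weight at least $\beta_t\beta_u-\varepsilon$ on items whose labels are deep for both $t$ and $u$.

There are at most $N^{3N}(1+6K)$ conditions. By (F2) and (F4), each fails for a random labeling with probability at most $\exp(-2\varepsilon^2/\sigma^2)=N^{-8N}$. So a random labeling is typical with probability at least $1/2$.

For each typical $L$, choose an equilibrium of $P(L)$ and a pattern that represents it. Some pattern $\pi$ is chosen with probability at least $N^{-3N}/2\ge N^{-4N}$. Fix this $\pi$, and call the array $(\pi_t(L_t(j)))_{t,j}$ the *view*. By averaging, there is a view for which the conditional distribution $\nu$ gives probability at least $N^{-4N}$ to the set $A$ of typical labelings that have this view and chose $\pi$.

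All labelings in $A$ have the same chosen equilibrium $Q$, and $R(Q)\le\overline R(\pi)+\varepsilon$. Under $\nu$, the labels of free items are independent, each uniform on its fiber. The view determines which of them are deep.

**Step 2: each mediator's labels are close to $A$.** Let $A_t$ be the projection of $A$ on mediator $t$. Let $\Delta_t(L_t)$ be the least total weight of free items whose labels must be changed to move $L_t$ into $A_t$. By (F4), under $\nu$,
$$N^{-4N}\le\Pr[\Delta_t=0]\le\exp\big(-2(\mathbb E\Delta_t)^2/\sigma^2\big).$$
Hence $\mathbb E\Delta_t\le\varepsilon$.

**Step 3: planting valuable information.** Assume without loss of generality that $\beta=\beta_1\beta_2$. In each fiber $F$ of $\pi_1$ or $\pi_2$ with $|F|\ge K$, give *codes* in $\mathbb Z_K$ to $K\lfloor|F|/K\rfloor\ge|F|/2$ of the labels, using each code equally often.

Draw $L$ from $\nu$ and modify it as follows. For each free item $j$ whose first two labels both have codes, redraw $L_2(j)$ uniformly among the labels in its fiber for which the two codes sum to the color of the item's owner. The code of $L_1(j)$ is uniform, so the marginal distribution of $L_2(j)$ is unchanged. Different items remain independent. Thus the bounds $\mathbb E\Delta_1,\mathbb E\Delta_2\le\varepsilon$ still hold.

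Let $f(L_1,L_2)$ be the revenue when mediators 1 and 2 report only their codes, or the absence of a code, and any third mediator is silent. Consider the cell with codes $(x,y)$. By typicality, each of the two bidders of color $x+y$ has expected weight at least $(\beta-\varepsilon)/(4K)$ in this cell. The standard deviation of that weight is at most $\sigma$. The smaller of the two weights therefore has expectation at least $(\beta-\varepsilon)/(4K)-2\sigma$. Summing over the $K^2$ cells,
$$\mathbb Ef\ge K(\beta-\varepsilon)/4-2K^2\sigma.$$

Move $L_1$ and $L_2$ to nearest points of $A_1$ and $A_2$. By (F2), this lowers $f$ by at most $\Delta_1+\Delta_2$. So there are $L_1'\in A_1$ and $L_2'\in A_2$ with
$$f(L_1',L_2')\ge K\beta/4-K\varepsilon/4-2K^2\sigma-2\varepsilon\ge K\beta/4-2,$$
where we used $2\sigma\le\varepsilon\le K^{-2}$. If $m=3$, take any $L_3'\in A_3$.

By Observation 4.2, $Q$ is an equilibrium of $P'=P(L')$. Finally, $\mathrm{OPT}(P')\ge R_0\ge1$, so $3\,\mathrm{OPT}(P')\ge\mathrm{OPT}(P')+2\ge K\beta/4$. ∎

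To apply the lemma we need markets in which revenue requires two mediators to merge many labels. A *box* of a pattern is a product of fibers, one for each mediator. Its *volume* $v$ is its fraction of $[N]^m$. Each free item falls in the box independently with probability $v$.

### 4.3 Two Mediators

**Lemma 4.4.** *For large $K$ and $1\le M\le K$, there is a market with two mediators, $2K+2$ bidders, at most $(2K)^{10}$ items and $R_0\ge M$, with the following property. For every deterministic mechanism under which all instances have equilibria, there are $\beta\ge0$, an instance $P'$ and an equilibrium $Q$ of $P'$ with*
$$R(Q)\le M\beta+3\qquad\text{and}\qquad\mathrm{OPT}(P')\ge\max\{M,\ K\beta/12\}.$$

*Proof.* Take $N=K^2$, and give each regular bidder $2K^9$ items of equal weight. Then $\sigma=K^{-4}$, and the hypothesis of Lemma 4.3 holds.

Add two bidders. The first values a single pinned item, with labels $(1,1)$ and weight $M$. The second values $N^2$ other pinned items, one for each pair of labels, each with weight $M/N^2$. Then $R_0\ge M$.

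Apply (F1) with $D$ the regular bidders. By (F3), their largest weight in a box has expectation at most $v+\sigma\sqrt v$. There are at most $N^2$ boxes, so these terms sum to at most $1+\sigma N=1+K^{-2}$.

The two added bidders compete only in the box containing $(1,1)$, where they contribute $Mv$. If the label $1$ is deep for both mediators, this box has $v\le\beta$. Otherwise $v<K/N$ and $Mv\le1$. Hence $\overline R(\pi)\le M\beta+2+K^{-2}$, and Lemma 4.3 completes the proof. ∎

### 4.4 Three Mediators

With three mediators we can make the revenue almost vanish unless two of them merge many labels. The construction places each pair of bidders at its own scale, so that only a few scales matter in any box.

**Lemma 4.5.** *For large $K$, there is a market with three mediators, $2K$ bidders and at most $2^{7K+1}$ items in which every deterministic mechanism has price of anarchy at least $K/685$.*

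*Proof.* Take $N=2^{4K}$ and no pinned items. A bidder $i$ of color $c\in\{0,\dots,K-1\}$ owns $n_i=2^{6K+c}$ items of weight $1/n_i$. Then $\sigma\le2^{1-3K}$, so $\varepsilon=O(\sqrt K2^{-K})\le K^{-2}$.

In a box of volume $v$, the bidders' weights are independent variables $X_i=\mathrm{Bin}(n_i,v)/n_i$. Apply (F1) with $D=\{i:n_iv\ge1\}$.

The numbers $n_i$ grow geometrically, with two bidders at each scale. So $\sum_{i\in D}\operatorname{Var}X_i\le v\sum_{i\in D}1/n_i\le4v^2$, and (F3) gives $\mathbb E\max_{i\in D}X_i\le3v$.

The second largest weight outside $D$ is at most the sum of $X_{i'}\mathbf 1\{X_i>0\}$ over pairs of distinct $i,i'\notin D$ with $n_i\le n_{i'}$. Its expectation is at most
$$\sum_{i'\notin D}\ \sum_{i:\,n_i\le n_{i'}}n_iv^2\ \le\ 16v\max_{i\notin D}(n_iv).$$
Thus every box has expected revenue at most $19v$.

Boxes with at least two sides of size at least $K$ have total volume at most $3\beta$. Any other box has $v\le K^2/N^2$, so $n_iv\le K^22^{-K}<1$ for all $i$. For such a box $D$ is empty, and the expected revenue is at most $16K^22^{-K}v$. Therefore
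$$\overline R(\pi)\le57\beta+16K^22^{-K}.$$

A mechanism with an instance that has no equilibrium has infinite price of anarchy. For any other mechanism, Lemma 4.3 and $R_0=1$ give an equilibrium with
$$R(Q)\le57\beta+\frac1K\le\frac{57\cdot12+1}{K}\,\mathrm{OPT}(P').\qquad∎$$

The two remaining theorems now follow. Lower bounds extend to larger $m$ by adding mediators with the trivial partition. We may assume that $k$ is large, since the price of anarchy is always at least $1$.

*Proof of Theorem 1.3.* Lemma 4.1 with $\lambda=\sqrt d$ gives $\rho\le\sqrt k+3+(m-2)\lceil\log n\rceil$. Paying for silence gives $\rho\le d<k$.

For the lower bound, apply Lemma 4.4 with $K=\lfloor k/2\rfloor-1$ and $M=\sqrt K$. The resulting equilibrium satisfies
$$\frac{R(Q)}{\mathrm{OPT}(P')}\le\frac{12M}K+\frac3M=\frac{15}{\sqrt K}.$$
So $\rho=\Omega(\sqrt k)$ for all $m\ge2$. For $m\ge3$, Lemma 4.5 with $K=\lfloor\min\{k/2,(\log n-1)/7\}\rfloor$ also gives $\rho=\Omega(\min\{k,\log n\})$. ∎

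*Proof of Theorem 1.4.* The upper bound is Lemma 4.1 with $\gamma=3$. For the lower bound, apply Lemma 4.4 with $K=\lfloor k/2\rfloor-1$ and $M=6\lambda\le K$. Safety gives $R(Q)\ge M/\lambda=6$, so $M\beta\ge3$. Hence
$$R(Q)\le2M\beta\le\frac{144\lambda}K\,\mathrm{OPT}(P').\qquad∎$$

## 5 Discussion

The linear loss of the Shapley mechanism is shared by every deterministic rule that never lowers the revenue. With three mediators and enough items, it is shared by every deterministic rule. The cause is that reports which protect the revenue can conceal information that is valuable only in combination. A public coin overcomes this: with a fixed number of mediators, a random sample of their information suffices to secure a constant fraction of the optimum.

Several questions remain. The market of Theorem 1.2 has very many mediators and items, and we do not know the optimal dependence of randomized mechanisms on $m$ alone. Our deterministic bounds are not tight when $n$ is small compared with $k^{10}$. Finally, apart from Proposition 3.6, our results concern pure equilibria and deterministic signals, as in [FTW20]. It would be interesting to know the corresponding bounds for mixed equilibria.
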